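\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Random planar graphs with degree bounds:\\ a short proof of Dowden's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dowden determined when a uniformly random labelled planar graph with all degrees between $d(n)$ and $D(n)\geq 3$ contains a given component or subgraph with probability bounded away from $0$ and $1$. We give a short proof of the whole result using a single degree-preserving operation. The main step is to obtain the growth constant without any bound on the probability of connectivity. That bound then follows from the abundance of small subgraphs.
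\end{abstract}

\section{Introduction}

McDiarmid, Steger and Welsh~\cite{msw} proved that a uniformly random planar graph on $[n]=\{1,\ldots,n\}$ is connected with probability bounded away from $0$ and $1$, and that it almost always contains linearly many copies of each fixed connected planar graph. Their arguments join graphs together by new edges. They have been extended to many classes in which this is allowed (see~\cite{mcd}), but an upper bound on the degrees forbids it. Cubic and $4$-regular planar graphs have instead been studied through generating functions, which give much more precise information in those two cases~\cite{bklm,nrr}.

General degree bounds were treated by Dowden~\cite{dow,thesis}. Call a graph \emph{admissible} if it is planar and all its degrees lie in $[d,D]$. Write $\mathcal{P}(n,d,D)$ for the set of admissible graphs on $[n]$, and $P_{n,d,D}$ for a uniformly random member of it. Throughout, $d$ and $D$ are integers with
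\[
0\leq d\leq 5 \qquad\text{and}\qquad D\geq\max\{d,3\},
\]
and a positive integer $n$ is \emph{feasible} unless $d=D\in\{3,5\}$ and $n$ is odd. This covers every non-empty class with $D\geq3$.

Dowden's result, made up of Theorems~2, 13 and~17 of~\cite{dow}, is summarised in Table~\ref{table}. We prove all of it. The constants in our theorems do not depend on $d$ or $D$, so these may be arbitrary functions of $n$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|c|}
\hline
Event & Condition & Probability & Theorem\\
\hline
connected & & $>c$ & \ref{conn}\\
a component $\cong H$ & $\delta(H)\geq d$ & in $[\epsilon,1-c]$ & \ref{cpt}\\
a copy of $H$ & $\delta(H)=D$ & in $[\epsilon,1-c]$ & \ref{cpt}\\
at least $\beta n$ copies of $H$ & $\delta(H)<D$ & $\geq1-e^{-\beta n}$ & \ref{sub}\\
\hline
\end{tabular}
\caption{The behaviour of $P_{n,d,D}$ for large feasible $n$, where $H$ is connected and planar with $\Delta(H)\leq D$. The constant $c>0$ is absolute, and $\epsilon,\beta>0$ depend only on $H$. When $d=D=4$, the last row requires $H$ to lie in some $4$-regular planar graph; otherwise there are no copies.}\label{table}
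\end{table}

The proof in~\cite{dow,thesis}, which is the only one we know for general $d$ and $D$, follows the order of~\cite{msw}: connectivity, then growth constants, then subgraphs. Connectivity therefore has to be handled for arbitrary admissible graphs, by a lemma on short cycles and three ways of merging components. The later stages treat $d<D$ and $d=D$ separately, with two notions of appearance, and the first of these splits again according to the number of vertices of degree $D$.

We take connectivity after appearances. Section~\ref{links} introduces two-terminal graphs, called links, which can be inserted into any edge. Links can be joined end to end, and in Section~\ref{growth} this gives the growth constant directly. Section~\ref{apps} shows that every link appears linearly often. In particular, a typical graph has many triangles of low-degree vertices, and Section~\ref{bconn} merges components by inserting one into an edge of such a triangle. Sections~\ref{cpts} and~\ref{subs} each apply the appearance theorem to one further link. No lemma on short cycles is needed, and each counting argument is the same for all $d$ and $D$. The proof also covers two steps for which~\cite{dow} refers to~\cite{thesis}, namely that the classes are non-empty and that appearances are abundant when $d=D$.

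Several ingredients are borrowed. Dowden uses insertion into an edge, its reversal, and the three Platonic gadgets below in the regular case, and one of his merging operations exchanges an edge of a short cycle. The counting schemes in Sections~\ref{apps} and~\ref{bconn} come from~\cite{msw}, and the former is related to the pattern theorems of~\cite{bgr,mad}. Links are a variant of the networks used in planar enumeration, for example in~\cite{bklm}, and their role in Section~\ref{growth} resembles that of bridges for self-avoiding walks~\cite{hw}. Our contribution is to use links to free the growth constant from the connectivity bound, and then to derive the whole table from one appearance theorem.

\section{Links}\label{links}

We first describe the operation used throughout the paper.

\begin{Definition}
A \emph{link} is a connected graph $J$ with an ordered pair $(x,y)$ of \emph{terminals}, possibly equal, such that
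(a) $J$ has a plane drawing with $x$ and $y$ on the outer face, and
(b) all degrees lie in $[d,D]$ once we count one extra edge at $x$ and one at $y$ (so two if $x=y$).

To \emph{insert} $J$ into an edge $uv$ of a disjoint graph, delete $uv$ and add $J$ together with the edges $ux$ and $yv$ (see Figure~\ref{fig}).
\end{Definition}

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1cm}
\begin{picture}(10.4,1.5)(0,-0.7)
\put(0.5,0){\line(1,0){2}}
\put(0.5,0){\circle*{0.1}}\put(2.5,0){\circle*{0.1}}
\put(0.4,0.2){$u$}\put(2.4,0.2){$v$}
\put(3.5,0){\vector(1,0){1}}
\put(5.5,0){\line(1,0){1.2}}\put(8.7,0){\line(1,0){1.2}}
\put(7.7,0){\oval(2,1.2)}\put(7.6,-0.1){$J$}
\put(5.5,0){\circle*{0.1}}\put(6.7,0){\circle*{0.1}}
\put(8.7,0){\circle*{0.1}}\put(9.9,0){\circle*{0.1}}
\put(5.4,0.2){$u$}\put(6.4,0.2){$x$}\put(8.8,0.2){$y$}\put(9.8,0.2){$v$}
\end{picture}
\caption{Inserting a link.}\label{fig}
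\end{figure}

We can draw $J$ in a small disc around an interior point of $uv$, and the old vertices keep their degrees. Hence insertion into an admissible graph gives an admissible graph with the same number of components, and insertion into a link gives a link.

Every connected admissible graph $T$ can be \emph{opened} to a link $T^\circ$ on the same vertex set. If $T$ has a cycle, delete any edge $xy$ of a cycle and take its ends as terminals. If $T$ is a tree, let $x=y$ be a vertex of degree at most $1$, which is allowed because $D\geq3$. We fix one choice of $T^\circ$ for each $T$. In both cases $T$ is recovered by \emph{closing} $T^\circ$, that is, by adding the edge $xy$ if $x\neq y$.

Let $R$ be the tetrahedron if $d\leq3$, the octahedron if $d=4$, and the icosahedron if $d=5$. This graph is $\max\{d,3\}$-regular, and so is admissible. Its order $r$ is $4$, $6$ or $12$, and $R^\circ$ contains a triangle.

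Since its terminals are distinct, $R^\circ$ can also be used to remove loops and multiple edges. Let $Q$ be a connected planar multigraph with all degrees in $[d,D]$, where loops count twice. Inserting a copy of $R^\circ$ into every loop and every parallel edge gives a connected admissible graph $\widehat Q$, and
\begin{equation}\label{mod}
|\widehat Q|\equiv|Q|\pmod r .
\end{equation}

\section{Growth Constants}\label{growth}

Our aim here is to estimate $a_n=a_n(d,D)=|\mathcal{P}(n,d,D)|/n!$. We use three standard facts.

\begin{Proposition}\label{std}
\begin{enumerate}
\item[(i)] (See~\cite{dvw,msw}.) There is a constant $\Gamma\geq1$ such that, for all $n$, at most $\Gamma^n n!$ graphs on $[n]$ are planar.
\item[(ii)] (Fekete's lemma; see~\cite[Lemma~11.6]{vlw}.) Suppose $f(m)\geq0$ for all $m\geq1$, $f(m)>0$ for all large $m$, and $f(i+j)\geq f(i)f(j)$ for all $i,j$. Then $f(m)^{1/m}\to\sup_j f(j)^{1/j}$.
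\item[(iii)] (The exponential formula; see~\cite[Chapter~II]{fs}.) Suppose a graph belongs to a class exactly when all its components do. Then the exponential generating function of the class is the exponential of that of its connected members.
\end{enumerate}
\end{Proposition}

\begin{Theorem}\label{gr}
There are constants $\gamma=\gamma(d,D)\in[1/12,\Gamma]$ such that $a_n\leq\gamma^ne^{2\sqrt n}$ for all $n$, and
\[
a_n\geq\gamma^ne^{-o(n)}\quad\text{for feasible }n,
\]
where the $o(n)$ term is independent of $d$ and $D$. In particular, $\mathcal{P}(n,d,D)$ is non-empty for all large feasible $n$.
\end{Theorem}
\textbf{Sketch of Proof}
The normalised number of links is supermultiplicative, so links have a growth constant. Opening and insertion show that admissible graphs have the same one.

\medskip\noindent\textbf{Full Proof}
Fix $d$ and $D$ until the last step, and let $n!\,\ell_n$ be the number of links on $[n]$.

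\emph{Counting links.}
Take a link with terminals $(x,y)$ on an $i$-element subset of $[i+j]$, and a link with terminals $(x',y')$ on the other $j$ vertices. Adding the edge $yx'$ gives a link with terminals $(x,y')$. The cut-edges separating $x$ from $y'$ all lie on one path, and along it the number of vertices on the side of $x$ strictly increases. So only $yx'$ has exactly $i$ vertices on that side, and both original links can be recovered. Hence
\[
\ell_{i+j}\geq\ell_i\ell_j .
\]

If $[d,D]$ contains an even number $2j$, let $Q$ be one vertex with $j$ loops. Otherwise $d=D$ is odd, and we let $Q$ be two vertices joined by $D$ edges. By~(\ref{mod}), joining copies of $\widehat Q^\circ$ and $R^\circ$ end to end gives links of all large feasible orders. There are no links of infeasible order, by the parity of the degree sum. Applying Fekete's lemma to $\ell_m$ or to $\ell_{2m}$, we get
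\[
\ell_n^{1/n}\to\gamma:=\sup_m\ell_m^{1/m}\quad\text{as $n\to\infty$ through feasible values.}
\]
We have $\gamma\leq\Gamma$ because $\ell_n\leq n^2\Gamma^n$, and $\gamma\geq(1/r!)^{1/r}\geq1/12$ because $R^\circ$ is a link.

\emph{Upper bound.}
Opening is injective, so there are at most $m!\,\ell_m\leq m!\,\gamma^m$ connected admissible graphs on $[m]$. For $s>0$, the exponential formula at the point $e^{-s}/\gamma$ gives
\[
a_n\gamma^{-n}e^{-sn}\leq\exp\Big(\sum_{m\geq1}e^{-sm}\Big)\leq e^{1/s}.
\]
Now take $s=1/\sqrt n$.

\emph{Lower bound.}
Fix a copy of $R$ on $[n]\setminus[n-r]$, and an edge $uv$ of it. Inserting different links on $[n-r]$ into $uv$ gives different members of $\mathcal{P}(n,d,D)$. Since $r$ is even, for feasible $n\to\infty$ we obtain
\[
a_n\geq n^{-r}\ell_{n-r}=\gamma^ne^{-o(n)}.
\]

\emph{Uniformity.}
Let $\eta>0$. As $\gamma(d,D)$ is bounded and non-decreasing in $D$, there is a $D_0\geq6$ with $\gamma(d,D)\leq e^{\eta}\gamma(d,D_0)$ for all $d$ and $D$. Only finitely many pairs have $D\leq D_0$, so there is one $n_0$ such that they all satisfy $a_n\geq\gamma^ne^{-\eta n}$ for feasible $n\geq n_0$. For $D>D_0$ and $n\geq n_0$, it follows that $a_n(d,D)\geq a_n(d,D_0)\geq\gamma(d,D)^ne^{-2\eta n}$.
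\done

\section{Appearances}\label{apps}

We next show that every link occurs many times in $P_{n,d,D}$. The following definition is a relaxed form of the $2$-appearances of~\cite{dow}.

\begin{Definition}
Let $J$ be a link with terminals $(x,y)$. An \emph{appearance} of $J$ in a graph $G$ is an isomorphism $\varphi$ from $J$ to an induced subgraph $G[W]$ such that exactly two edges join $W$ to the rest of $G$, their ends in $W$ being $\varphi(x)$ and $\varphi(y)$. We write $X_J(G)$ for the number of appearances.
\end{Definition}

If $|J|\leq h$, then every vertex of $W$ has degree at most $h+1$ in $G$. It follows that
\begin{equation}\label{overlap}
\text{each vertex of $G$ lies in at most $M=M(h):=(h+1)^h$ appearances of $J$.}
\end{equation}
Indeed, there are at most $h$ choices for its preimage, and then at most $h+1$ choices for the image of each further vertex along a spanning tree of $J$.

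\begin{Theorem}\label{app}
For every $h$ there are $\alpha=\alpha(h)>0$ and $n_0(h)$ such that, for all $d$ and $D$, every link $J$ with $|J|\leq h$, and all feasible $n\geq n_0(h)$,
\[
\Prob[X_J(P_{n,d,D})\leq\alpha n]\leq e^{-\alpha n}.
\]
\end{Theorem}
\textbf{Sketch of Proof}
We insert about $\alpha n$ copies of $J$ into a graph with few appearances. This can be done in many ways and undone in few, so Theorem~\ref{gr} limits the number of such graphs.

\medskip\noindent\textbf{Full Proof}
Put
\[
C=1+(h+2)M,\qquad \alpha=\frac1{4e^2\,2^C\,\Gamma^h},\qquad k=\lfloor\alpha n\rfloor,\qquad N=n+k|J|.
\]
At most $(n^2)^{n/4}=n^{n/2}$ graphs on $[n]$ have fewer than $n/4$ edges. By Theorem~\ref{gr}, they have total probability at most $n^{-n/2}e^{O(n)}$. Let $\mathcal{B}$ be the set of graphs $G\in\mathcal{P}(n,d,D)$ that have at least $n/4$ edges and satisfy $X_J(G)\leq k$.

Given $G\in\mathcal{B}$, choose a set of $k$ edges, in at least $(n/(4k))^k$ ways. Insert a copy of $J$ into each, joining $x$ to the smaller end. Give the new vertices distinct labels from $[N]$, in $N!/n!$ ways, and give the remaining labels to the old vertices in their original order. This produces a graph $G'\in\mathcal{P}(N,d,D)$ with a set of $k$ marked appearances. The graph $G'$ and this set together determine $G$ and all the choices made.

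At most $(h+2)k$ vertices of $G'$ are new or are ends of chosen edges. An appearance avoiding all of them was already an appearance in $G$, since no edge meeting it has changed. By~(\ref{overlap}), we get $X_J(G')\leq k+(h+2)kM=Ck$. So $G'$ has at most $2^{Ck}$ possible marked sets, and
\[
|\mathcal{B}|\Big(\frac n{4k}\Big)^k\frac{N!}{n!}\leq2^{Ck}N!\,a_N .
\]
Since $N\leq(h+1)n$, Theorem~\ref{gr} gives $a_N/a_n\leq\Gamma^{hk}e^{o(n)}$. Therefore
\[
\frac{|\mathcal{B}|}{n!\,a_n}\leq\big(4\alpha\,2^C\,\Gamma^h\big)^ke^{o(n)}=e^{-2\alpha n+o(n)}.
\]
All error terms depend only on $h$, so the theorem follows.
\done

\section{Connectivity}\label{bconn}

Two components can be merged by opening one and inserting it into an edge of the other. If that edge lies in a triangle of low-degree vertices, there are only $O(n)$ ways to undo the merger. Theorem~\ref{app} supplies the triangles.

\begin{Theorem}\label{conn}
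There is an absolute constant $c>0$ such that $P_{n,d,D}$ is connected with probability greater than $c$ whenever $\mathcal{P}(n,d,D)$ is non-empty.
\end{Theorem}
\textbf{Proof}
Take $\alpha=\alpha(12)$ and $M=M(12)$, and first let $n$ be large. Call a triangle \emph{light} if its vertices all have degree at most $5$, and call a graph on $[n]$ \emph{rich} if it has at least $\alpha n/M$ light triangles. Every appearance of $R^\circ$ contains a light triangle. By~(\ref{overlap}) and Theorem~\ref{app}, $P_{n,d,D}$ is rich with probability at least $1-e^{-\alpha n}$.

Let $G\in\mathcal{P}(n,d,D)$ be rich and have $k+1$ components, where $k\geq1$. Choose a light triangle $uvw$, with $u<v<w$, and one of the $k$ components $T$ not containing it. Remove $T$ and insert $T^\circ$, with terminals $(x,y)$, into $uv$. This gives a graph $G'\in\mathcal{P}(n,d,D)$ with $k$ components.

In $G'$, the sequence $x,u,w,v,y$ is a walk whose three middle vertices have degree at most $5$. Choosing $w$ first, we see that $G'$ has at most $5^4n$ such walks. The walk determines $G$ and both choices: we delete $ux$ and $yv$, add $uv$, and add $xy$ if $x\neq y$.

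Let $p_k$ be the probability that $P_{n,d,D}$ has exactly $k$ components, and let $b_k$ be the probability that it has exactly $k$ components and is not rich. We have shown that $(p_{k+1}-b_{k+1})\,k\alpha n/M\leq5^4np_k$. With $\lambda=5^4M/\alpha$, this reads $p_{k+1}\leq\frac\lambda kp_k+b_{k+1}$, and induction gives
\[
p_k\leq p_1\frac{\lambda^{k-1}}{(k-1)!}+\sum_{j=2}^kb_j\frac{\lambda^{k-j}}{(k-j)!}.
\]
Summing over $k$, we get $1\leq e^\lambda(p_1+e^{-\alpha n})$. Hence $p_1\geq e^{-\lambda}/2$ for all feasible $n\geq n_1$, where $n_1$ is an absolute constant.

For $n<n_1$, it suffices to find one connected member of the class, as then $p_1\geq2^{-n_1^2}$. Take any member. If some component has an edge, open the other components and insert them into it one at a time. If there are no edges, then $d=0$ and a path will do.
\done

\section{Components}\label{cpts}

To create a prescribed component, we undo an insertion.

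\begin{Theorem}\label{cpt}
For every connected planar graph $H$ there are $\epsilon(H)>0$ and $n_0(H)$ such that, whenever $d\leq\delta(H)$, $\Delta(H)\leq D$ and $n\geq n_0(H)$ is feasible,
\[
\epsilon(H)\leq\Prob[P_{n,d,D}\text{ has a component isomorphic to }H]\leq1-c.
\]
If $H$ is $D$-regular, the same bounds hold for the probability of containing a copy of $H$.
\end{Theorem}
\textbf{Proof}
Call the displayed probability $p$. For $n>|H|$, the upper bound follows from Theorem~\ref{conn}. The last assertion holds because every copy of a connected $D$-regular graph is a component.

For the lower bound, form a link $J$ by inserting $H^\circ$, with terminals $(x,y)$, into an edge $uv$ of $R^\circ$. Take $h=|H|+12$, $\alpha=\alpha(h)$ and $M=M(h)$. By Theorem~\ref{app}, a proportion at least $1-p-e^{-\alpha n}$ of the graphs in $\mathcal{P}(n,d,D)$ have more than $\alpha n$ appearances of $J$ and no component isomorphic to $H$.

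Choose such a graph $G$ and an appearance, which we identify with $J$. Delete $ux$ and $yv$, add $uv$, and close $H^\circ$. The added edges were absent, since an appearance is induced. The deleted edges were the only ones leaving $H^\circ$, so $H$ is now a component. The rest of the new graph $G'$ is planar, since it arises from $G$ by contracting $H^\circ$ into $u$, and its degrees are unchanged. Thus $G'\in\mathcal{P}(n,d,D)$.

One component of $G$ has split in two, so $G'$ has at most two components isomorphic to $H$. Given $G'$, there are therefore at most $2h^2$ choices for $(x,y)$, and by planarity at most $6n$ for the ordered edge $(u,v)$. These determine $G$, and~(\ref{overlap}) leaves at most $M$ choices for the appearance. Hence
\[
(1-p-e^{-\alpha n})\,\alpha n\leq12h^2Mn\,p,
\]
and so $p\geq\alpha/(2\alpha+24h^2M)$ for large $n$.
\done

\section{Subgraphs}\label{subs}

There remain the graphs $H$ that are not $D$-regular. By Theorem~\ref{app}, we need only place $H$ inside a link.

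\begin{Lemma}\label{ext}
Let $H$ be a connected planar graph with $\Delta(H)\leq D$ and $\delta(H)<D$. If $d=D=4$, suppose also that $H$ is a subgraph of some $4$-regular planar graph. Then $H$ is a subgraph of a link whose order is bounded in terms of $H$ alone.
\end{Lemma}
\textbf{Proof}
It suffices to find a connected admissible graph $F\supseteq H$, of bounded order, with an edge that lies on a cycle and is not in $H$. We then open $F$ at that edge.

If $d=D=4$, let $F$ be a smallest $4$-regular planar graph containing $H$. It is connected, and it has an edge outside $H$ because $\delta(H)<4$. As all its degrees are even, this edge lies on a cycle.

Otherwise, $[d,D]$ contains a number $t\in\{3,5\}$. Attach $\max\{d-\deg v,0\}$ pendant edges to each vertex $v$ of $H$. If this adds no edges at all, attach one pendant edge to a vertex of degree less than $D$. Now put $(t-1)/2$ loops at each new vertex. The resulting connected planar multigraph $Q$ has all degrees in $[d,D]$, and we take $F=\widehat Q$. Its order is at most $|H|+5|H|(1+2r)\leq126|H|$, and a triangle in any inserted copy of $R^\circ$ provides the required edge.
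\done

The extra hypothesis for $d=D=4$ is plainly necessary for $P_{n,4,4}$ to contain $H$. It can fail, as Dowden showed for $K_5$ minus an edge~\cite[Example~15]{dow}. We can now complete Table~\ref{table}.

\begin{Theorem}\label{sub}
For every connected planar graph $H$ there are $\beta=\beta(H)>0$ and $n_0(H)$ such that, whenever the hypotheses of Lemma~\ref{ext} hold and $n\geq n_0(H)$ is feasible,
\[
\Prob[P_{n,d,D}\text{ has at least $\beta n$ vertex-disjoint copies of }H]\geq1-e^{-\beta n}.
\]
\end{Theorem}
\textbf{Proof}
Let $J\supseteq H$ be the link from Lemma~\ref{ext}, and let $h$ be the bound on its order. By Theorem~\ref{app}, with probability at least $1-e^{-\alpha n}$ there are more than $\alpha n$ appearances of $J$, where $\alpha=\alpha(h)$. By~(\ref{overlap}), each meets at most $hM$ appearances, including itself. We can therefore choose at least $\alpha n/(hM)$ disjoint ones greedily, and each contains a copy of $H$. Take $\beta=\alpha/(hM)$.
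\done

\end{document}
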